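\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypo}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\calH}{\mathcal H}
\newcommand{\scrL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

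\title{Logarithmic decay for damped hypoelliptic equations\\ by Holmgren's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\scrL$ be a sum of squares of analytic vector fields on a compact manifold, bracket generating at rank $k$. Laurent and L\'eautaud proved that the associated damped waves decay like $\log(t)^{-1/k}$, and that solutions of the damped Schr\"odinger and plate equations decay like $\log(t)^{-2/k}$. Their proof rests on their theory of quantitative unique continuation. We give a short proof of the same results which does not use that theory, nor any Carleman estimate. We apply Holmgren's duality argument to a sequence of would-be counterexamples, working modulo superexponentially small errors. At this scale the argument is qualitative and can be iterated without loss.
\end{abstract}

\section{Introduction and statements}

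\subsection{Damped hypoelliptic evolution equations}

Let $\M$ be a compact connected manifold of dimension $d$, without boundary, and let $ds$ be a positive density on $\M$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2=L^2(\M,ds)$. To real vector fields $X_1,\dots,X_m$ we associate the operator
\[
\scrL=\sum_{i=1}^m X_i^*X_i ,
\]
where the adjoints are taken in $L^2$. The following assumptions are in force in the whole article.

\begin{hypo}\label{h:rank}
At each point of $\M$, the tangent space is spanned by the iterated Lie brackets of $X_1,\dots,X_m$ of length at most $k$ (the $X_i$ themselves have length one).
\end{hypo}

\begin{hypo}\label{h:analytic}
$\M$, $ds$ and $X_1,\dots,X_m$ are real-analytic.
\end{hypo}

\begin{hypo}\label{h:damping}
The damping $b\in L^\infty(\M)$ is nonnegative, and $b\ge\delta>0$ almost everywhere on a nonempty open set $\omega$.
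\end{hypo}

Assumption~\ref{h:rank} enters through two classical facts. By the Chow--Rashevski theorem~\cite{Chow}, any two points of $\M$ are joined by finitely many arcs of integral curves of the fields $\pm X_i$. By the Rothschild--Stein theorem~\cite[Theorem~17]{RS},
\begin{equation}\label{e:subelliptic}
\|v\|_{H^{1/k}(\M)}^2\le C\big((\scrL v,v)+\|v\|^2\big).
\end{equation}
Recall also that $\scrL$ is essentially selfadjoint on $C^\infty(\M)$, so that~\eqref{e:subelliptic} holds on the domain of its closure. This closure is nonnegative, has compact resolvent, and its kernel consists of the constants. We set $\calH^\sigma_\scrL=D((1+\scrL)^{\sigma/2})$, with norm $\|(1+\scrL)^{\sigma/2}\cdot\|$.

The damped wave equation and its energy are
\begin{equation}\label{e:wave}
(\p_t^2+\scrL+b\p_t)u=0,\quad (u,\p_tu)|_{t=0}=U_0,\qquad
E(u)=\frac12\Big(\sum_{i=1}^m\|X_iu\|^2+\|\p_tu\|^2\Big).
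\end{equation}
Its solution is $(u,\p_tu)(t)=e^{t\A}U_0$, where
\[
\A=\begin{pmatrix}0&1\\-\scrL&-b\end{pmatrix}
\quad\text{acts on}\quad \calH=\calH^1_\scrL\times L^2,\qquad D(\A)=\calH^2_\scrL\times\calH^1_\scrL .
\]
Our purpose is to give a simple proof of the following results of Laurent and L\'eautaud~\cite{LL21}.

\begin{theorem}[Decay of damped waves]\label{t:decay}
For every $U_0\in\calH$, the solution of~\eqref{e:wave} satisfies $E(u(t))\to0$ as $t\to+\infty$. For each integer $j\ge1$ there is $C_j>0$ such that
\[
E(u(t))^{1/2}\le\frac{C_j}{\log(t+2)^{j/k}}\,\|\A^jU_0\|_{\calH},\qquad U_0\in D(\A^j),\quad t\ge0 .
\]
\end{theorem}

\begin{theorem}[Spectrum and resolvent for damped waves]\label{t:spectral}
The spectrum of $\A$ consists of isolated eigenvalues of finite multiplicity, and there are $C,\nu,\eps>0$ such that:
\begin{enumerate}
\item $\Sp(\A)$ is invariant under complex conjugation, and $\ker\A=\C\,(1,0)$;
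\item $\Sp(\A)\subset\big([-\frac12\|b\|_{L^\infty},0)+i\R\big)\cup[-\|b\|_{L^\infty},0]$;
\item $\|(i\lambda-\A)^{-1}\|_{\mathcal L(\calH)}\le Ce^{\nu|\lambda|^k}$ for all real $\lambda$ with $|\lambda|\ge1$;
\item $0$ is the only point of $\Sp(\A)$ in the region $\Re z\ge-\eps e^{-\nu|\Im z|^k}$.
\end{enumerate}
\end{theorem}

In Item~2 we have included the endpoint $-\frac12\|b\|_{L^\infty}$, which is attained when $b$ is constant. The companion equations
\[
(i\p_t+\scrL+ib)u=0,\qquad(\p_t^2+\scrL^2+b\p_t)u=0
\]
have generators $\A_S=i\scrL-b$ on $L^2$ and $\A_P=\left(\begin{smallmatrix}0&1\\-\scrL^2&-b\end{smallmatrix}\right)$ on $\calH^2_\scrL\times L^2$, with domains $\calH^2_\scrL$ and $\calH^4_\scrL\times\calH^2_\scrL$.

\begin{theorem}[Damped Schr\"odinger and plate equations]\label{t:others}
\leavevmode
\begin{enumerate}
\item The spectrum of $\A_S$ consists of isolated eigenvalues of finite multiplicity, and lies in $[-\|b\|_{L^\infty},0)+i[0,+\infty)$. For some $C,\nu,\eps>0$ it avoids the region $\Re z\ge-\eps e^{-\nu|\Im z|^{k/2}}$, and $\|(i\lambda-\A_S)^{-1}\|_{\mathcal L(L^2)}\le Ce^{\nu|\lambda|^{k/2}}$ for all $\lambda\in\R$. Moreover $e^{t\A_S}\to0$ strongly, and for each $j\ge1$,
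\[
\|e^{t\A_S}u_0\|\le\frac{C_j}{\log(t+2)^{2j/k}}\,\|\A_S^ju_0\|,\qquad u_0\in D(\A_S^j),\quad t\ge0.
\]
\item Theorems~\ref{t:decay} and~\ref{t:spectral} hold for $\A_P$ on $\calH^2_\scrL\times L^2$, with the energy $\frac12(\|\scrL u\|^2+\|\p_tu\|^2)$ and with $k$ replaced by $k/2$.
\end{enumerate}
\end{theorem}

For $k=1$, logarithmic decay of damped waves goes back to Lebeau~\cite{Leb96} and does not require analyticity. For $k>1$, the exponents are shown in~\cite{LL21} to be sharp on Grushin-type examples.

\subsection{From Holmgren's theorem to damped waves: the method}

As in~\cite{LL21}, the three theorems follow from one estimate for the undamped operator.

\begin{proposition}\label{p:main}
There is $C>0$ such that
\begin{equation}\label{e:main}
\|v\|\le Ce^{C\lambda^k}\big(\|v\|_{L^2(\omega)}+\|(\scrL-\lambda^2)v\|\big),\qquad v\in\calH^2_\scrL,\quad\lambda\ge0 .
\end{equation}
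\end{proposition}

This is where the difficulty lies. In~\cite{LL21}, the estimate is derived from the approximate observability of hypoelliptic waves proved in~\cite{LL22}, which in turn relies on the quantitative unique continuation theory of~\cite{LL19}. The obstacle addressed by that theory is that the local stability estimates in Holmgren's theorem, due to John~\cite{John60}, are only logarithmic and deteriorate when iterated. Following an idea of Tataru, \cite{LL19} propagates low frequency estimates instead, using Carleman inequalities and analytically regularized cutoffs. For the Riemannian wave equation with analytic coefficients, the optimal global estimate had been obtained by Lebeau~\cite{Leb92}.

We keep the idea of propagating only low frequency information, but we propagate a qualitative property. If~\eqref{e:main} fails, there are normalized counterexamples $(v_n,\lambda_n)$ and integers $N_n\gg(1+\lambda_n)^k$ for which the parenthesis in~\eqref{e:main} is $O(\eps^{N_n})$ for every $\eps>0$. Call such a quantity negligible. It remains negligible when multiplied by $C^{N_n}$, whatever the constant $C$. We test $v_n$ against functions whose Taylor coefficients up to order $N_n$ are $O(C^{N_n})$. This class contains cutoff functions, is invariant under analytic changes of variables, and is well approximated by entire functions. Holmgren's proof therefore goes through with ``zero'' replaced by ``negligible'', and shows that all these pairings are negligible. But by~\eqref{e:subelliptic}, $v_n$ is concentrated at frequencies $O((1+\lambda_n)^k)$, so that $\overline{v_n}$ is itself close to such a test function. This is a contradiction.

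The ingredients are classical. The duality argument is Holmgren's, and the cutoffs are those of Ehrenpreis (see~\cite[Sections~1.4 and~8.4]{Hor}). Propagation along the fields $X_i$ is the argument by which Bony~\cite{Bony69} proved qualitative uniqueness for $\scrL$; see also~\cite{Bony77} for a version of Holmgren's theorem in which the support is replaced by the singular spectrum. Apart from the two consequences of Assumption~\ref{h:rank} recalled above and standard functional analysis, the only result we use without proof is the linear Cauchy--Kovalevskaya theorem. Since we argue by contradiction, we obtain no value for the constants. We also do not reprove the observability theorem of~\cite{LL22}, which is no longer needed.

Proposition~\ref{p:main} is proved in Sections~\ref{s:test}--\ref{s:main}. The passage to the damped equations, in Sections~\ref{s:decay}--\ref{s:others}, is routine and is included in full.

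\section{Proofs}

\subsection{Test sequences}\label{s:test}

Fix a sequence of positive integers $N=N_n\to+\infty$. All sequences are indexed by $n$, and the index is usually omitted. Sets, charts and constants do not depend on $n$. A sequence of numbers $a$ is called
\[
\text{\emph{moderate} if }\ \limsup|a|^{1/N}<\infty,\qquad
\text{\emph{negligible} if }\ \limsup|a|^{1/N}=0 .
\]
Both classes are stable under finite sums and under multiplication by a moderate sequence. A sequence of functions is moderate on a set if its supremum norm there is moderate.

\begin{definition}
Let $U\subset\R^D$ be open. A sequence of functions $\chi_n\in C^{N_n}(U)$ is \emph{admissible} if
\[
\max_{|\alpha|\le N}\ \sup_K\frac{|\p^\alpha\chi|}{\alpha!}\quad\text{is moderate for every compact }K\subset U .
\]
It is a \emph{test sequence} in $U$ if, in addition, all $\chi_n$ are supported in one compact subset of $U$.
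\end{definition}

Since $\alpha!\le N^{|\alpha|}\le e^{DN}\alpha!$ for $|\alpha|\le N$, one may replace $\alpha!$ by $N^{|\alpha|}$ in this definition. For $f\in L^1(\R^D)$ we shall use the entire function
\begin{equation}\label{e:lowpass}
\Pi_Rf(z)=(2\pi)^{-D}\int_{|\xi|\le R}e^{iz\cdot\xi}\hat f(\xi)\,d\xi,\qquad
|\Pi_Rf(z)|\le CR^De^{R|z|}\|f\|_{L^1}.
\end{equation}

\begin{lemma}\label{l:test}
\leavevmode
\begin{enumerate}
\item[(i)] A sequence of holomorphic functions on a complex neighborhood of $U$, moderate on compact sets, is admissible on $U$. So are its derivatives.
\item[(ii)] Admissibility is preserved by sums, by products, and by composition on the right with a fixed analytic map. In particular, it makes sense on an analytic manifold.
\item[(iii)] For every compact $K\subset U$ there is a test sequence $\theta$ in $U$, made of smooth functions, such that $0\le\theta\le1$, $\theta=1$ on $K$, and the first and second derivatives of $\theta$ are admissible.
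\item[(iv)] For every test sequence $\psi$ in $\R^D$ and every $\eps>0$, there is a sequence of entire functions $g$, moderate on bounded subsets of $\C^D$, such that $\limsup\|\psi-g\|_{L^\infty(\R^D)}^{1/N}\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from Cauchy's inequalities.

(ii) By Leibniz's rule, a Taylor coefficient of order at most $N$ of a product is a sum of at most $(N+1)^D$ products of Taylor coefficients of the factors. Next, let $\kappa$ be an analytic map, let $x$ range over a compact set, and let $T$ be the Taylor polynomial of degree $N$ of $\chi$ at $\kappa(x)$. Then $T\circ\kappa$ is holomorphic and moderate on a complex ball of fixed radius about $x$, uniformly in $x$. Up to order $N$, it has the same derivatives at $x$ as $\chi\circ\kappa$. Cauchy's inequalities conclude.

(iii) Take $0<2\eta<\dist(K,\R^D\setminus U)$. Convolve the indicator function of the $\eta$-neighborhood of $K$ with $N+2$ copies of a standard mollifier of radius $\eta/(N+2)$. Letting each derivative fall on a different copy gives $|\p^\alpha\theta|\le(CN)^{|\alpha|}$ for $|\alpha|\le N+2$.

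(iv) Integrating by parts $N$ times gives $|\hat\psi(\xi)|\le(C_0N/|\xi|)^N$, where $C_0$ depends only on the sequence $\psi$. Set $R=C_0/\eps$ and $g=\Pi_{RN}\psi$. By~\eqref{e:lowpass}, $g$ is moderate on bounded sets. For $N>D$,
\[
\|\psi-g\|_{L^\infty(\R^D)}\le\int_{|\xi|>RN}\Big(\frac{C_0N}{|\xi|}\Big)^Nd\xi\le C(RN)^D\eps^N.\qedhere
\]
\end{proof}

\subsection{Holmgren's theorem for sequences}\label{s:holmgren}

We use the Cauchy--Kovalevskaya theorem in the following form. It is~\cite[Theorem~9.4.5]{Hor}, applied at the point $(c,0,\dots,0)$; in that theorem the domain of existence and the constant depend only on bounds for the coefficients.

\begin{theorem}[Cauchy--Kovalevskaya]\label{t:CK}
Let $P$ be a second order differential operator with holomorphic coefficients near $0\in\C^D$, whose coefficient of $\p_1^2$ does not vanish at $0$. For every sufficiently small $r>0$ there is $C>0$ with the following property. For all $c\in(0,r)$ and all entire $f$, there is a holomorphic function $w$ on $\{|z|<r\}$ such that
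\[
Pw=f,\qquad w=\p_1w=0\ \text{ on }\{z_1=c\},\qquad\sup_{|z|<r}|w|\le C\sup_{|z|\le1}|f| .
\]
\end{theorem}

To dispose of the parameter $\lambda$, we add a variable in the usual way. Set
\[
\Omega=\R_\tau\times\M,\qquad X_0=\p_\tau,\qquad P=\scrL-\p_\tau^2,\qquad
\langle u,\chi\rangle=\int_\Omega u\chi\,d\tau\,ds .
\]
The operator $P$ has analytic coefficients, and $\langle u,P\chi\rangle=\langle Pu,\chi\rangle$ whenever $u,Pu\in L^2_{\rm loc}$ and $\chi\in C^2_c$. In any chart, its coefficient of $\p_1^2$ is $-\sum_{i=0}^m(X_ix_1)^2$.

\begin{proposition}\label{p:holmgren}
Let $u$ be a sequence in $L^2_{\rm loc}(\Omega)$ such that, for every compact $K$, $\|u\|_{L^2(K)}$ is moderate and $\|Pu\|_{L^2(K)}$ is negligible. If $\|u\|_{L^2(U_0)}$ is negligible for some nonempty open set $U_0$, then $\langle u,\chi\rangle$ is negligible for every test sequence $\chi$ in $\Omega$.
\end{proposition}

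\begin{proof}
\emph{Step 1: a substitute for the support.}
Say that $u$ is \emph{null} in an open set $U$ if $\langle u,\chi\rangle$ is negligible for every test sequence $\chi$ in $U$. Let $S$ be the complement of the union of all such sets. It is closed and does not meet $U_0$.

The sequence $u$ is null in $\Omega\setminus S$. Indeed, a compact subset of $\Omega\setminus S$ is covered by finitely many compact sets $K_j$, each contained in a chart $U_j$ in which $u$ is null. If $\theta_j$ is the cutoff given by Lemma~\ref{l:test}(iii) for $K_j\subset U_j$, a test sequence supported in $\bigcup K_j$ splits as
\[
\chi=\sum_j\chi\,\theta_j\prod_{l<j}(1-\theta_l),
\]
and the $j$-th term is a test sequence in $U_j$. It thus suffices to prove that $S=\emptyset$.

\medskip
\emph{Step 2: if $x^0\in S$ and $\phi$ is a real analytic function near $x^0$ with $X_i\phi(x^0)\ne0$ for some $i$, then $\phi|_S$ does not have a local minimum at $x^0$.}

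Suppose that it does. Replacing $\phi$ by $\phi-\phi(x^0)+|x-x^0|^2$ in some chart, we may assume that the minimum is strict and equal to $0$. Take analytic coordinates centered at $x^0$ with $x_1=\phi$. Fix $r$ as in Theorem~\ref{t:CK}, so small that the coefficient of $\p_1^2$ in $P$ does not vanish for $|z|<r$ and that $x_1>0$ on $S\cap\{0<|x|<r\}$. By compactness, there is $c\in(0,r)$ such that
\[
K=\{r/3\le|x|\le2r/3,\ x_1\le c\}\quad\text{does not meet }S .
\]
We shall show that $u$ is null in $U=\{|x|<r/3,\ x_1<c\}$, which contradicts $x^0\in S$.

Let $\chi$ be a test sequence in $U$, and let $\eps>0$. By Lemma~\ref{l:test}(i) and (ii), $\psi=(c-x_1)^{-N}\chi$ is also a test sequence in $U$. Let $g$ be its approximation given by Lemma~\ref{l:test}(iv), and use Theorem~\ref{t:CK} to solve
\[
Pw=(c-z_1)^Ng,\qquad w=\p_1w=0\ \text{ on }\{z_1=c\}.
\]
The sequence $w$ is holomorphic and moderate on $\{|z|<r\}$. If $w$ vanishes to exact order $\ell\ge2$ on $\{z_1=c\}$, then $Pw$ vanishes there to exact order $\ell-2$. Hence $w$ vanishes to order at least $N+2$, and
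\[
W=\one_{\{x_1<c\}}\,w
\]
is of class $C^{N+1}$ on the real ball $\{|x|<r\}$. By Lemma~\ref{l:test}(i), $W$ and its first derivatives are admissible, and we have $PW=(c-x_1)_+^N\,g$.

Let $\theta$ be a cutoff as in Lemma~\ref{l:test}(iii), equal to $1$ for $|x|\le r/3$ and supported in $\{|x|<2r/3\}$. Since $\chi=\theta\,(c-x_1)_+^N\psi$, we obtain
\begin{equation}\label{e:duality}
\langle u,\chi\rangle=\big\langle u,\theta\,(c-x_1)_+^N(\psi-g)\big\rangle+\langle Pu,\theta W\rangle-\big\langle u,[P,\theta]W\big\rangle .
\end{equation}
The second term on the right is negligible, because $Pu$ is negligible and $\theta W$ is moderate. So is the third, by Step~1, because $[P,\theta]W$ is a test sequence supported in $K$. The first is at most $(2r)^N\|u\|_{L^1(|x|\le2r/3)}\|\psi-g\|_{L^\infty}$ in modulus. Therefore
\[
\limsup|\langle u,\chi\rangle|^{1/N}\le C\eps
\]
with $C$ independent of $\eps$. Thus $\langle u,\chi\rangle$ is negligible, as required.

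\medskip
\emph{Step 3: propagation along the vector fields.}
Near a point where $X_i\ne0$, take analytic coordinates $(t,y)$, defined near $\{|t|\le T,\ |y|\le T\}$, in which $X_i=\p_t$. Suppose that $(t_0,0)\notin S$ and $(t_1,0)\in S$, with $-T<t_0<t_1<T$. Choose $\eta\in(0,T)$ such that the disc $\{t=t_0,\ |y|\le\eta\}$ misses $S$, and set
\[
\phi=t+2T|y|^2/\eta^2,\qquad Z=\{t_0\le t\le T,\ |y|\le\eta\}.
\]
The minimum of $\phi$ on $S\cap Z$ is at most $t_1<T$. On the faces $t=T$ and $|y|=\eta$ of $Z$ we have $\phi\ge T$, and the face $t=t_0$ misses $S$. The minimum is thus attained in the interior of $Z$. As $X_i\phi=1$, this contradicts Step~2. The case $t_1<t_0$ is excluded in the same way, by changing $t$ into $-t$.

Hence membership in $S$ is locally constant, and so constant, along each integral curve of $X_0,\dots,X_m$. By the Chow--Rashevski theorem, $S$ is either empty or all of $\Omega$. Since it misses $U_0$, it is empty.
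\end{proof}

\subsection{From Holmgren's theorem to the free resolvent estimate: proof of Proposition~\ref{p:main}}\label{s:main}

Suppose that~\eqref{e:main} fails for every $C$. Then for each $n\ge1$ there are $\lambda=\lambda_n\ge0$ and $v=v_n\in\calH^2_\scrL$ such that
\[
\|v\|=1,\qquad\|v\|_{L^2(\omega)}+\|(\scrL-\lambda^2)v\|\le e^{-n^2(1+\lambda)^k}.
\]
We choose
\[
N=\lceil n(1+\lambda)^k\rceil .
\]
The right-hand side above is at most $e^{-nN/2}$, hence negligible. Moreover $\lambda\le N$, so that $e^{\lambda\tau}$ is moderate for bounded $\tau$. The sequence $u=e^{\lambda\tau}v(x)$ satisfies $Pu=e^{\lambda\tau}(\scrL-\lambda^2)v$, and Proposition~\ref{p:holmgren} applies to it with $U_0=(0,1)\times\omega$. Let us test $u$ against $\theta_0(\tau)\chi(x)$, where $\chi$ is a test sequence in $\M$ and $\theta_0$ is a cutoff equal to $1$ on $[0,1]$. Since $\int\theta_0e^{\lambda\tau}d\tau\ge1$, we find that
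\begin{equation}\label{e:weak}
\int_\M v\chi\,ds\longrightarrow0\qquad\text{for every test sequence $\chi$ in $\M$.}
\end{equation}

Now let $\rho$ be a fixed smooth function with compact support in an analytic chart of $\M$, and regard $f=\rho\overline v$ as a function on $\R^d$. By~\eqref{e:subelliptic} we have $\|f\|_{H^{1/k}}\le C(1+\lambda)$, so that
\[
\|f-\Pi_Nf\|_{L^2(\R^d)}\le CN^{-1/k}(1+\lambda)\le Cn^{-1/k}\longrightarrow0 .
\]
Let $\theta$ be a cutoff in the chart, as in Lemma~\ref{l:test}(iii), equal to $1$ on $\supp\rho$. By~\eqref{e:lowpass} and Lemma~\ref{l:test}, $\theta\,\Pi_Nf$ is a test sequence. Hence~\eqref{e:weak} gives
\[
\int_\M\rho|v|^2ds=\int_\M v\,\theta\,\Pi_Nf\,ds+\int_\M v\,\theta\,(f-\Pi_Nf)\,ds\longrightarrow0 .
\]
Summing over a finite partition of unity yields $\|v\|\to0$, whereas $\|v\|=1$. \qed

\subsection{From resolvent estimates to decay}\label{s:decay}

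The next lemma is a special case of the Batty--Duyckaerts theorem~\cite{BD}; see also Burq~\cite{Burq}. In a Hilbert space it follows from Plancherel's identity, by the time cutoff argument familiar from~\cite{BZ}.

\begin{lemma}\label{l:decay}
Let $\B$ generate a contraction semigroup on a Hilbert space, with $\Sp(\B)\cap i\R=\emptyset$. Assume that $\|(i\lambda-\B)^{-1}\|\le Ce^{\nu|\lambda|^a}$ for some $C,\nu,a>0$ and all $\lambda\in\R$. Then $e^{t\B}\to0$ strongly, and $\|e^{t\B}\B^{-j}\|\le C_j\log(t+2)^{-j/a}$ for all $j\ge1$ and $t\ge0$.
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(0,1)$ with $\|\zeta\|_{L^2}=1$. For $x\in D(\B)$ and $t\ge2$, set $V(\sigma)=\zeta(\sigma/t)e^{\sigma\B}x$ and $G=V'-\B V=t^{-1}\zeta'(\sigma/t)e^{\sigma\B}x$. We use $\hat V(\lambda)=(i\lambda-\B)^{-1}\hat G(\lambda)$ for $|\lambda|\le R$, and $\hat V(\lambda)=(i\lambda)^{-1}\widehat{V'}(\lambda)$ for $|\lambda|>R$. Plancherel's identity gives
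\[
\|V\|_{L^2(\R)}\le Ce^{\nu R^a}\|G\|_{L^2(\R)}+R^{-1}\|V'\|_{L^2(\R)} .
\]
Since the semigroup is contractive and $\|x\|\le C\|\B x\|$, we have
\[
\|V\|_{L^2(\R)}\ge t^{1/2}\|e^{t\B}x\|,\qquad
\|G\|_{L^2(\R)}\le Ct^{-1/2}\|\B x\|,\qquad
\|V'\|_{L^2(\R)}\le Ct^{1/2}\|\B x\| .
\]
Thus $\|e^{t\B}\B^{-1}\|\le C(t^{-1}e^{\nu R^a}+R^{-1})$. The choice $\nu R^a=\frac12\log t$ proves the case $j=1$, the range $t\le2$ being trivial. The general case follows from $e^{t\B}\B^{-j}=(e^{t\B/j}\B^{-1})^j$, and strong convergence from the density of $D(\B)$.
\end{proof}

\subsection{Damped waves: end of the proofs}\label{s:wave}

As in~\cite{LL21}, we treat the damping as a perturbation. We shall use the elementary implication, for nonnegative numbers,
\begin{equation}\label{e:absorb}
x\le M(y+\sqrt{xy})\quad\Longrightarrow\quad x\le(2M+M^2)\,y .
\end{equation}
The energy form $\big((u,v),(u',v')\big)_E=(\scrL^{1/2}u,\scrL^{1/2}u')+(v,v')$ on $\calH$ satisfies
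\begin{equation}\label{e:dissipation}
\Re(\A U,U)_E=-\|\sqrt b\,v\|^2,\qquad U=(u,v)\in D(\A).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:spectral}]
The operator $\A$ is real and has compact resolvent, and its kernel is $\ker\scrL\times\{0\}$. This gives the first assertion and Item~1.

An eigenvector with eigenvalue $z$ has the form $(u,zu)$ with $(\scrL+zb+z^2)u=0$. If $\|u\|=1$, then
\[
z^2+\beta z+(\scrL u,u)=0,\qquad\beta=\|\sqrt b\,u\|^2\in[0,\|b\|_{L^\infty}].
\]
Hence either $z\in[-\beta,0]$, or $z\notin\R$ and $\Re z=-\beta/2$. In the second case $\beta>0$: otherwise $bu=0$ and $\scrL u=|z|^2u$, so that $u=0$ by~\eqref{e:main}. This proves Item~2.

Let $\lambda\in\R$ with $|\lambda|\ge1$, let $U=(u,v)\in D(\A)$, and set $F=(f,g)=(i\lambda-\A)U$. By~\eqref{e:dissipation},
\[
v=i\lambda u-f,\qquad(\scrL-\lambda^2)u=g+i\lambda f-bv,\qquad\|\sqrt b\,v\|^2\le\|F\|_\calH\|U\|_\calH .
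\]
Write $\eta=\|F\|_\calH+\|F\|_\calH^{1/2}\|U\|_\calH^{1/2}$. As $b\ge\delta$ on $\omega$, these relations give
\[
\|u\|_{L^2(\omega)}+\|(\scrL-\lambda^2)u\|\le C|\lambda|\eta,\qquad
\|U\|_\calH\le C\big(\|u\|+\|\scrL u\|+\|v\|\big)\le C\lambda^2(\|u\|+\eta).
\]
By~\eqref{e:main} we get $\|U\|_\calH\le Ce^{C|\lambda|^k}\eta$, and Item~3 follows from~\eqref{e:absorb}.

Finally, if $z$ is an eigenvalue with $|\Im z|\ge1$, then $|\Re z|^{-1}\le\|(i\Im z-\A)^{-1}\|$, as one sees on an eigenvector. By Item~2, the other nonzero eigenvalues are finite in number and have negative real part. This proves Item~4.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:decay}]
Since $0$ is an isolated eigenvalue of $\scrL$, the energy form defines on $\dot\calH=\calH/\ker\A$ a Hilbert norm equivalent to the quotient norm. By~\eqref{e:dissipation}, $e^{t\A}$ induces a contraction semigroup on $\dot\calH$, with generator $\dot\A[U]=[\A U]$. For $z\notin\Sp(\A)$, the operator $(z-\A)^{-1}$ induces $(z-\dot\A)^{-1}$. Hence $\dot\A$ has compact resolvent, has no spectrum in $i\R\setminus\{0\}$, and satisfies the bound in Item~3 of Theorem~\ref{t:spectral}.

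It is also injective. Indeed, if $\A(u,v)\in\ker\A$, then $v$ is constant and $\scrL u+bv=0$. Integrating over $\M$ gives $v=0$, and then $u$ is constant.

The resolvent of $\dot\A$ is therefore defined and continuous on all of $i\R$, and Lemma~\ref{l:decay} applies with $a=k$. The theorem follows, because
\[
2E(u(t))=\|e^{t\dot\A}[U_0]\|_{\dot\calH}^2,\qquad\|\dot\A^j[U_0]\|_{\dot\calH}\le\|\A^jU_0\|_\calH .\qedhere
\]
\end{proof}

\subsection{Damped Schr\"odinger and plate equations: proof of Theorem~\ref{t:others}}\label{s:others}

The operator $\A_S$ has compact resolvent and generates a contraction semigroup. Let $\lambda\in\R$, $u\in\calH^2_\scrL$ and $f=(i\lambda-\A_S)u$. With $\lambda_+=\max(\lambda,0)$, we have
\[
\|\sqrt b\,u\|^2=\Re(f,u)\le\|f\|\|u\|,\qquad\|(\scrL-\lambda_+)u\|\le\|(\scrL-\lambda)u\|=\|f-bu\| .
\]
Estimate~\eqref{e:main} with the parameter $\sqrt{\lambda_+}$, followed by~\eqref{e:absorb}, gives $\|u\|\le Ce^{\nu|\lambda|^{k/2}}\|f\|$. Thus $\Sp(\A_S)\cap i\R=\emptyset$ and the resolvent bound holds. An eigenvalue with normalized eigenfunction $u$ equals $i(\scrL u,u)-\|\sqrt b\,u\|^2$, which locates the spectrum. The region free of spectrum is obtained as for waves, and the decay follows from Lemma~\ref{l:decay} with $a=k/2$.

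For plates, note that $\lambda\|(\scrL-\lambda)v\|\le\|(\scrL^2-\lambda^2)v\|$ for $\lambda>0$, since $\scrL\ge0$. Hence~\eqref{e:main} gives
\[
\|v\|\le Ce^{C\lambda^{k/2}}\big(\|v\|_{L^2(\omega)}+\lambda^{-1}\|(\scrL^2-\lambda^2)v\|\big),\qquad v\in\calH^4_\scrL,\quad\lambda>0 .
\]
Like $\scrL$, the operator $\scrL^2$ is real, selfadjoint and nonnegative, has compact resolvent, and has the constants as its kernel. With the last estimate in place of~\eqref{e:main}, Section~\ref{s:wave} applies unchanged to $\scrL^2$ and the exponent $k/2$. \qed

\end{document}
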